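\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\T}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Complete intersection points via plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local complete intersections form a nonsingular open set in the
Hilbert scheme of $n$ points of $\C^r$. We prove that its class is a
polynomial in the Lefschetz motive for all $n$ if and only if $r\le 2$.
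For every $r\geq 3$, polynomiality fails at $n=48$, because of the cusp
form of weight 12. In particular, the probability that three random
formal surfaces over $\F_q$ meet with multiplicity 48 is not a rational
function of $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Let
$$H^r_n\subset \Hilb^n(\C^r)$$
be the open set of subschemes which are local complete intersections.
It is nonsingular and irreducible of dimension $rn$. Let
$C^r_n\subset H^r_n$ be the locus of subschemes supported at the origin.
The points of $C^r_n$ are the ideals
$$I=(f_1,\ldots,f_r)\subset R=\C[[x_1,\ldots,x_r]],
\qquad \dim_\C R/I=n.$$

The Hilbert schemes of points of the plane have classes in the subring
$\Z[\LL]$ of the Grothendieck ring of varieties generated by
$\LL=[\C]$, see \cite{ES,Go}. Graffeo, Monavari, Moschetti, and Ricolfi
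proved the same for at most 8 points in every dimension, and asked how
far polynomiality extends \cite{GMMR}. A parallel question for sheaves
of finite length is Open Problem 5.9 of \cite{FR}. We determine the
dimensions in which polynomiality holds on the complete intersection
locus.

\begin{thm}\label{one}
The classes $[H^r_n]$ lie in $\Z[\LL]$ for all $n$ if and only if
$r\le 2$. The same is true for the classes $[C^r_n]$.
\end{thm}

So polynomiality fails already on 3-folds, in a locus where every
subscheme is smoothable and unobstructed.

\subsection{Hodge polynomials}
For a complex variety $Y$, let
$$E(Y)=\sum_{i,p,q}(-1)^i\,h^{p,q}\big(H^i_c(Y,\Q)\big)\,u^pv^q$$
be the Hodge-Deligne polynomial, and let $L=uv$. The ring $\Z[u,v]$ is
free over $\Z[L]$ with basis $1,u,v,u^2,v^2,\ldots\,$. Define
$$\epsilon(Y)\in\Z[L]$$
to be the coefficient of the basis element $u^{11}$ in $E(Y)$. If
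$[Y]\in\Z[\LL]$, then $\epsilon(Y)=0$. Our main calculation is the
following.

\begin{thm}\label{two}
For $r\geq 3$,
$$\epsilon(H^r_{48})\equiv\epsilon(C^r_{48})\equiv
-r(r-1)(r-2)\,(L-1)^2 \mod (L-1)^3.$$
\end{thm}

\subsection{Localization}
A stratum with non-polynomial class says nothing by itself about the
class of the whole space, since other strata may cancel it. Most of the
paper is devoted to excluding cancellation.

Modulo $(L-1)^3$, only ideals fixed by a subtorus of codimension at most
2 in $\T=(\C^*)^r$ contribute. In Section \ref{fixed}, we reduce the
calculation to weighted homogeneous ideals in three variables. All
systems of weights must be considered. Their colengths are products of
three integers, and the few factorizations of 48 restrict the
geometry. We show in Section \ref{planes} that just one family can
contribute to $\epsilon$: the ideals generated by a ternary cubic and
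two ternary quartics. The quartics cut out a pencil of degree 12 on the
cubic. The condition that the pencil has no base points produces
Ramanujan's cusp form, as we find in Section \ref{cubics}.

\subsection{Finite fields}
Let $\pi_{r,n}(q)$ be the probability, for the Haar measure, that $r$
elements of $\F_q[[x_1,\ldots,x_r]]$ generate an ideal of colength $n$.

\begin{thm}\label{three}
Let $r\geq3$ and $M\geq 1$. No rational function of $q$ agrees with
$\pi_{r,48}(q)$ at all prime powers $q\equiv 1 \bmod M$. The same holds
for the number of $\F_q$-points of $H^r_{48}$.
\end{thm}

\subsection{Earlier work}
For $r=2$, the Hodge-Deligne polynomials of the loci with a given number
of generators were computed by Hsiao and Szenes \cite{HS}. The positive
half of Theorem \ref{one} is therefore essentially known. We include a
short proof. For $r\to\infty$, the spaces $H^r_n$ give a model of
algebraic cobordism \cite{EHKSY}, while the full Hilbert scheme has the
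motive of a Grassmannian \cite{HJNTY}. In large fixed dimension,
Farkas, Pandharipande, and Sammartano have found irrational components
of the Hilbert scheme \cite{FPS}. These do not meet $H^r_n$.

Several of our tools are standard. Stratification by the greatest
common divisor is used in \cite{Segal,FW}, and inclusion-exclusion over
configurations of points in \cite{Ge,VW}. The relation between cusp
forms and alternating cohomology of powers of an elliptic curve is due
to Deligne and Scholl \cite{Sch}, see also \cite{CF}. Traces of Hecke
operators occur in counts of plane cubics in Kaplan's work \cite{Kap}.

Our results do not decide the question of \cite{GMMR} for the whole of
$\Hilb^n(\C^3)$, since we do not control the complement of $H^3_n$.
Nor do we claim that 48 is the least length at which polynomiality
fails.

\section{Hodge level}

\subsection{Definitions}
Varieties are reduced and quasi-projective over $\C$, but may be
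reducible. The \emph{level} of a mixed Hodge structure is the maximum of
$|p-q|$ over its nonzero Hodge numbers $h^{p,q}$. Let $\lev(Y)$ be the
level of $H^*_c(Y,\Q)$. We have $\lev(Y)\le\dim Y$, and
\begin{equation}\label{ten}
\lev(Y)\le 10\ \Longrightarrow\ \epsilon(Y)=0.
\end{equation}
If $Z\subset Y$ is closed, an upper bound for the levels of two of
$Y$, $Z$, $Y\setminus Z$ also bounds the third.

We use Saito's mixed Hodge modules \cite{Sa}. For a morphism
$f\colon Y\to B$, the sheaves $R^if_!\Q$ are admissible variations of
mixed Hodge structure on the pieces of a nonsingular stratification of
$B$. Over each piece, the Leray spectral sequence respects mixed Hodge
structures.

\subsection{Fibrations}

\begin{lem}\label{fib}
Let $f\colon Y\to B$ be equivariant for a connected linear algebraic
group $G$. Suppose the fibers of $f$ have level at most $\lambda$, and a
constructible subset of $B$ of dimension at most $m$ meets every orbit.
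Then $\lev(Y)\le\lambda+m$.
\end{lem}

\begin{proof}
First let $G$ be trivial, so $\dim B\le m$. Stratify $B$ as above. The
Hodge indices $p,q$ of a weight graded piece of $R^if_!\Q$ lie in an
interval $[a,a+\lambda]$. By the logarithmic de Rham complex and
conjugation, the indices of its compactly supported cohomology lie in
$[a,a+\lambda+m]$. The Leray spectral sequence gives the bound.

Next let $B=G/K$. Pulling back to the finite cover $G/K^\circ$ does not
lower the level of $Y$. There the variations $R^if_!\Q$ are constant,
since they are constant on $G$ and $K^\circ$ is connected. The
cohomologies of $G$ and $BK^\circ$ have level 0 by \cite[\S9.1]{De}, and
hence so does that of $G/K^\circ$. We conclude $\lev(Y)\le\lambda$.

In general, Rosenlicht's theorem stratifies $B$ into invariant pieces
with geometric quotients. The quotients have dimension at most $m$.
Apply the first case to the maps to the quotients, and the second case
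to their fibers.
\end{proof}

\subsection{Linear families}
We say $f\colon Y\to B$ is \emph{linear} if $Rf_!\Q$ lies in the
triangulated category of mixed Hodge modules generated by the Tate
twists of the sheaves $i_!\Q$, where $i\colon B'\hookrightarrow B$ is
locally closed.

Linearity is preserved by base change and by fiber products over $B$.
It can be checked on a stratification of $Y$, and is unchanged by finite
bijections. If $Z\subset Y$ is closed and two of $Y$, $Z$,
$Y\setminus Z$ are linear, so is the third. Vector bundles and their
projectivizations over a linear family are linear. In particular, a
family of complements of finite unions of linear subspaces is linear:
stratify $B$ by the dimensions of all the intersections.

\begin{lem}\label{rat}
Let $Y\to B$ be linear. If $\dim B\le 11$ and every $11$-dimensional
component of $B$ is rational, then $\lev(Y)\le10$.
\end{lem}

\begin{proof}
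We need only bound the level of a locally closed $B'\subset B$. After
removing and adding varieties of dimension at most 10, we can turn $B'$
into a disjoint union, possibly empty, of copies of $\C^{11}$.
\end{proof}

\subsection{Coprime pairs}
Let $A$ be a polynomial ring graded by positive integer weights, and let
$\PP=\operatorname{Proj}A$.

\begin{lem}\label{gcd}
The variety of data
$$(p_1,\ldots,p_j,f_1,f_2)\in\PP^j\times A_{d_1}\times A_{d_2},$$
with $f_1,f_2$ nonzero, coprime, and vanishing at every $p_i$, is linear
over $\PP^j$.
\end{lem}

\begin{proof}
We may take the forms up to scale. For $J\subset\{1,\ldots,j\}$, define
three families over $\PP^j$:
\begin{enumerate}
\item[$\bullet$] $\Gamma(e,J)$ consists of the forms of degree $e$ which
vanish at $p_i$ exactly when $i\in J$,
\item[$\bullet$] $\overline V(d_1,d_2,J)$ consists of the pairs of forms
vanishing at $p_i$ for all $i\in J$,
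\item[$\bullet$] $V(d_1,d_2,J)$ is the subset of coprime pairs.
\end{enumerate}
The first two are linear. Stratify $\overline V(d_1,d_2,J)$ by the
degree $e$ of the greatest common divisor and the set $J'$ of indices
where the divisor vanishes. Multiplication of forms up to scale is
proper. By unique factorization, it gives a finite bijection from
$$\Gamma(e,J')\times_{\PP^j}V(d_1-e,d_2-e,J\setminus J')$$
to the stratum. By induction on $d_1$, the strata with $e>0$ are linear.
Hence so is their complement $V(d_1,d_2,J)$.
\end{proof}

For $j=0$, the Lemma says the variety of coprime pairs has level 0.

\section{Fixed points}\label{fixed}

\subsection{Generators}\label{gens}
Fix $n\geq 1$ and $r\geq 3$, and write $C=C^r_n$. Let
$\bS\subset\T$ be a subtorus with character lattice $\Lambda$, and let
$\omega_i\in\Lambda$ be the weight of $x_i$.

An ideal $I\in C$ satisfies $\m^{n+1}\subset\m I$. The spaces $I/\m I$
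form a vector bundle of rank $r$ over $C$. On a connected component
$Q\subset C^\bS$, its weights
$$\delta=(\delta_1,\ldots,\delta_r)\in\Lambda^r$$
are constant. Let $P_{\delta_j}$ be the span of the monomials of weight
$\delta_j$ with ordinary degree between 1 and $n$. Let
$$\widetilde C_\delta\subset P_{\delta_1}\times\cdots\times P_{\delta_r}$$
be the locally closed set of tuples which generate an ideal of colength
$n$ in $R$.

The preimage $\widetilde Q\subset\widetilde C_\delta$ of $Q$ is open and
closed. The map $\widetilde Q\to Q$ chooses a homogeneous basis of
$I/\m I$ and lifts it to $I/\m^{n+1}$. It is Zariski locally trivial,
with fiber a product of general linear groups and an affine space.
Therefore
\begin{equation}\label{frame}
E(\widetilde Q)=\phi(L)\,E(Q)
\end{equation}
for a nonzero polynomial $\phi$.

\subsection{Blocks}
Divide the variables into \emph{blocks} by placing $x_i$ and $x_k$
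together when $\Q_{>0}\,\omega_i=\Q_{>0}\,\omega_k$. The variables of
weight 0, if any, form one block. For a block $J$, let
$\C^J\subset\C^r$ be the coordinate subspace. A polynomial in
$P_{\delta_j}$ \emph{belongs to} $J$ if $\delta_j\in\Q_{>0}\,\omega_i$
for $i\in J$. A polynomial which does not belong to $J$ vanishes on
$\C^J$.

\begin{lem}\label{blocks}
Polynomials $f_j\in P_{\delta_j}$, for $1\le j\le r$, generate an ideal
of finite colength in $R$ if and only if, for every block $J$,
\begin{enumerate}
\item[(i)] exactly $|J|$ of them belong to $J$,
\item[(ii)] their restrictions to $\C^J$ have finite colength $n_J$ at
the origin.
\end{enumerate}
The colength is then $\prod_J n_J$.
\end{lem}

\begin{proof}
If the colength is finite, restriction to $\C^J$ shows that at least
$|J|$ of the $f_j$ belong to $J$. Summing over $J$ yields (i), and (ii)
follows.

Conversely, assume (i) and (ii). Let $\bar f_j$ be the restriction of
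$f_j$ to its block, viewed as a polynomial on $\C^r$. Consider
$$Z=\big\{\ \bar f_j+\tau(f_j-\bar f_j)=0 \text{ for all }j\ \big\}
\subset\C^r\times\C_\tau\,.$$
We claim the axis $0\times\C$ is a connected component of $Z$. If not,
there is a formal arc $(\gamma(t),\tau(t))$ in $Z$ with $\gamma(0)=0$
and $\gamma\neq0$. By (ii), $\gamma$ does not lie in the subspace of
weight 0. Hence the polyhedron
$$\big\{\ \lambda\in\operatorname{Hom}(\Lambda,\Q)\ \big|\
\operatorname{ord}\gamma_i+\lambda(\omega_i)\geq0
\text{ whenever }\gamma_i\ne0\ \big\},$$
which contains 0 in its interior, has a facet. At a point $\lambda$ in
the relative interior of the facet, equality holds for a nonempty set of
indices in a single block $J$ of nonzero weight.

By homogeneity, the Puiseux arc with coordinates
$t^{\lambda(\omega_i)}\gamma_i(t)$ and $\tau(t)$ also lies in $Z$. Its
limit at $t=0$ gives a nonzero common zero of the $\bar f_j$ in $\C^J$.
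The restrictions to $\C^J$ are homogeneous for positive weights, so we
contradict (ii).

Near the axis, $Z$ is therefore a complete intersection curve, finite
and flat over $\C_\tau$. The colength at $\tau=1$ equals the colength at
$\tau=0$, which is $\prod_Jn_J$.
\end{proof}

\subsection{Subtori of small codimension}
Let $w=(w_1,w_2,w_3)$ be positive integers with no common factor. Grade
$A=\C[x_1,x_2,x_3]$ by $w$. For positive degrees $d=(d_1,d_2,d_3)$, let
$$U_{w,d}\subset A_{d_1}\times A_{d_2}\times A_{d_3}$$
be the open set of regular sequences, and let $G_{w,d}$ be the variety
of the ideals they generate. The ideals have colength
$$n(w,d)=\frac{d_1d_2d_3}{w_1w_2w_3}\,.$$
As in \eqref{frame}, $E(U_{w,d})$ is $E(G_{w,d})$ times a nonzero
polynomial in $L$. Let
$$\bS_w=\{(s^{w_1},s^{w_2},s^{w_3},t_4,\ldots,t_r)\}\subset\T.$$

\begin{prop}\label{small}
Let $\bS\subset\T$ have codimension at most $2$. Then
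$E(C^\bS)\in\Z[L]$ unless $\bS=\bS_w$ after a permutation of the
coordinates. The locus $C^{\bS_w}$ is a disjoint union of varieties
$G_{w,d}$, one for each unordered triple $d$ and each factorization
$$n=n(w,d)\,a_4\cdots a_r\,.$$
\end{prop}

\begin{proof}
The $\omega_i$ span $\Lambda$, so there are at least $r-2$ blocks of
nonzero weight. There are three possibilities.

If a block has 3 elements, it has nonzero weight, all other blocks are
singletons, and the $r-2$ rays are linearly independent. So
$\bS=\bS_w$ after a permutation. By Lemma \ref{blocks}, the fixed ideals
are $(I',x_4^{a_4},\ldots,x_r^{a_r})$ with $I'\in G_{w,d}$.

If two variables $x_1,x_2$ have weight 0, the other weights are linearly
independent. The fixed ideals are $(I',x_3^{a_3},\ldots,x_r^{a_r})$ with
$I'\in C^2_{n'}$. The classes $[C^2_{n'}]$ lie in $\Z[\LL]$ by the
independent argument of Section \ref{surf}.

Otherwise, at most one variable has weight 0 and every block has at
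most 2 elements. The numbers $n_J$ are determined by $\delta$ and $n$.
By Lemma \ref{blocks}, a nonempty $\widetilde C_\delta$ is the product
of an affine space and one factor for each block. A singleton
contributes $\C^*$. A block of size 2 contributes a variety of coprime
pairs of weighted binary forms, truncated at ordinary degree $n$. The
truncation only removes an affine factor, since $n_J\le n$. By Lemma
\ref{gcd}, $\widetilde C_\delta$ has level 0. So does every
$\widetilde Q$, and we conclude by \eqref{frame}.
\end{proof}

\subsection{Localization}
Let $C_\bS\subset C$ be the locus where the identity component of the
stabilizer equals $\bS$. Finitely many of the $C_\bS$ are nonempty. A
free action of a torus is trivial over a stratification of the quotient,
so $E(C_\bS)$ is divisible by $(L-1)^{\operatorname{codim}\bS}$. Also,
$$E(C^\bS)=\sum_{\bS'\supset\bS}E(C_{\bS'}).$$
By Proposition \ref{small}, $E(C_\bS)\in\Z[L]$ in codimensions 0 and 1.
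In codimension 2, we deduce $\epsilon(C_\bS)=\epsilon(C^\bS)$. Hence,
\begin{equation}\label{ring}
E(C^r_n)\in\Z[L]+(L-1)^2\,\Z[u,v],
\end{equation}
\begin{equation}\label{loc}
\epsilon(C^r_n)\equiv
\sum_{\operatorname{codim}\bS=2}\epsilon(C^\bS)\mod(L-1)^3.
\end{equation}

\section{Weighted planes}\label{planes}

\subsection{Vanishing}
Our goal here is the following bound.

\begin{prop}\label{vanish}
Suppose $n(w,d)$ divides $48$. Then $\lev(U_{w,d})\le10$, except
possibly when $w=(1,1,1)$ and $d$ is a permutation of $(3,4,4)$.
\end{prop}

We assume $U=U_{w,d}$ is nonempty. Let $\PP=\PP(w_1,w_2,w_3)$ and
$W=w_1w_2w_3$. The orbits of $(\C^*)^3$ on $\PP$ are the open torus,
three open edges, and three vertices.

\subsection{Inclusion-exclusion}\label{sieve}
Let $Y_j$ be the variety of data
$$(p_1,\ldots,p_j,f_1,f_2,f_3)\in
\PP^j\times A_{d_1}\times A_{d_2}\times A_{d_3},$$
where $f_1,f_2$ are nonzero and coprime, and the $p_i$ are distinct
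common zeros of the three forms. The conditions on $f_3$ are linear, so
$Y_j$ is linear over $\PP^j$ by Lemma \ref{gcd}.

The map $\pi\colon Y_1\to Y_0$ is finite, and $U$ is the complement of
its image. The complex
\begin{equation}\label{cech}
\Q\to\pi_*\Q\to\Lambda^2\pi_*\Q\to\cdots
\end{equation}
resolves the extension by zero of $\Q_U$. It is the alternating part of
the \v{C}ech complex of $\pi$, so its spectral sequence respects mixed
Hodge structures. The cohomology of the $j^{th}$ term is the part of
$H_c^*(Y_j)$ on which the symmetric group acts by the sign. Therefore
\begin{equation}\label{lev}
\lev(U)\le\max_j\,\lev(Y_j).
\end{equation}

For a coprime pair $f_1,f_2$, let $t$ be the number of common zeros in
the open torus, and let $b$ be the number on the open edges.

\begin{lem}\label{twelve}
If $2t+b\le12$ for every coprime pair, then $\lev(U)\le10$.
\end{lem}

\begin{proof}
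Stratify $Y_j$ by the orbits containing the $p_i$. A nonempty stratum is
linear over a product of orbits of total dimension at most 12. If all
the $p_i$ are vertices, the level is 0. Otherwise, choose a point $p_i$
which is not a vertex. Its stabilizer is connected, so a complementary
subtorus acts simply transitively on its orbit. The stratum is the
product of the subtorus and the slice where $p_i$ is fixed. The slice is
linear over a torus of dimension at most 11. Now apply Lemma \ref{rat}
and \eqref{lev}.
\end{proof}

\subsection{Degrees}
Let $N$ be a prime power. Restrict a regular sequence to the coordinate
subspace of the variables with weight divisible by $N$. Only forms of
degree divisible by $N$ survive, so
$$\#\{\,i:N\mid w_i\,\}\le\#\{\,j:N\mid d_j\,\}.$$
For each prime $\ell$, we can therefore assign the $\ell$-parts of
$w_1,w_2,w_3$ bijectively to $d_1,d_2,d_3$ so each divides its degree.
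Let $k_j$ be the product of the parts assigned to $d_j$, and write
$d_j=m_jk_j$. Then
$$k_1k_2k_3=W,\qquad m_1m_2m_3=n(w,d).$$
A prime power which divides two of the weights divides two of the $k_j$.

\begin{lem}\label{bez}
For every coprime pair,
$$k_3t+b\le m_1m_2\,.$$
If the weights are pairwise coprime, then
$t+b\le d_1d_2/W=m_1m_2/k_3$.
\end{lem}

\begin{proof}
For a common zero $p$, let $\ell_p$ be the length of $A/(f_1,f_2)$ at
the homogeneous prime $\mathfrak p$ of $p$. Let $g_p$ be the greatest
common divisor of the weights of the coordinates not vanishing at $p$.
In large degrees, the Hilbert function of $A/\mathfrak p$ is 1 on the
multiples of $g_p$ and 0 elsewhere. Comparing Hilbert series at their
pole at 1 gives B\'ezout's formula,
$$\sum_p\frac{\ell_p}{g_p}=\frac{d_1d_2}{W}=\frac{m_1m_2}{k_3}\,.$$
We have $g_p=1$ in the open torus, and also on the open edges if the
weights are pairwise coprime. The second claim follows.

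For the first, we must show $k_3\ell_p\geq g_p$ on an open edge, say
$x_1=0$. Here $g_p=\gcd(w_2,w_3)$ is prime to $w_1$. Each maximal prime
power in $g_p$ divides either $k_3$ or both $k_1$ and $k_2$. So
$g_p=g'g''$, where $g'$ divides $d_1$ and $d_2$, and $g''$ divides
$k_3$. Every exponent of $x_1$ in $f_1$ and $f_2$ is then divisible by
$g'$. Writing $\mathfrak p=(x_1,h(x_2,x_3))$, we find
$$(f_1,f_2)\subset(x_1^{g'},h).$$
Hence $\ell_p\geq g'$, as required.
\end{proof}

\subsection{Divisors of 48}
The three forms may be taken in any order. By Lemmas \ref{twelve} and
\ref{bez}, we have $\lev(U)\le10$ whenever, for some ordering $(i,j,l)$
of $(1,2,3)$, one of the following holds:
\begin{enumerate}
\item[(a)] $m_im_j\le6$,
\item[(b)] $m_im_j\le12$ and $k_l\geq2$,
\item[(c)] $m_im_j\le 6k_l$ and the weights are pairwise coprime.
\end{enumerate}

Suppose all three fail, and order $m_1\le m_2\le m_3$. Since
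$m_1m_2m_3$ divides 48 and $m_1m_2>6$,
$$(m_1,m_2,m_3)=(2,4,6)\quad\text{or}\quad(3,4,4).$$
In both cases $m_1m_2$ and $m_1m_3$ are at most 12. The failure of (b)
forces $k_2=k_3=1$. So $k_1=W$, and the weights are pairwise coprime.
The failure of (c) then gives $6W<m_2m_3$. Hence $W\le3$ in the first
case and $W\le2$ in the second. Up to order, four possibilities remain:
$$\begin{array}{c|cccc}
w&(1,1,1)&(1,1,2)&(1,1,3)&(1,1,1)\\ \hline
d&(2,4,6)&(4,4,6)&(4,6,6)&(3,4,4)
\end{array}$$

\subsection{Eight points}
Consider the first three columns, with the degrees ordered as displayed.
The weights are pairwise coprime and $d_1d_2/W=8$. So $f_1$ and $f_2$
have at most 8 common zeros apart from the vertices.

Project $Y_j$ to $f_1\in A_{d_1}\setminus0$. The fiber over $f_1$ maps
to a set of dimension at most 8 of tuples of points on the curve
$f_1=0$. Once the points are fixed, $f_2$ and $f_3$ vary in vector
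spaces, and $f_2$ must avoid the multiples of each prime factor of
$f_1$. The complement of a union of linear subspaces has level 0. By
Lemma \ref{fib}, the fiber over $f_1$ has level at most 8.

The projection is equivariant for the connected group of graded
automorphisms of $A=\C[x,y,z]$. Conics have finitely many orbits. For
$w=(1,1,2)$, a form of degree 4 can be brought to one of
$$z^2+F,\quad F,\quad xyz+\alpha x^4+\beta y^4,\quad
x^2z+\alpha xy^3+\beta y^4,$$
where $F$ is a quartic in $x,y$. For $w=(1,1,3)$, it can be brought to
$F$ or $xz+\alpha y^4$. Binary quartics depend on 1 parameter up to
$\GL_2$. In each case, a set of dimension at most 2 meets all orbits.
Lemma \ref{fib} yields $\lev(Y_j)\le 8+2$. By \eqref{lev}, the proof of
Proposition \ref{vanish} is complete.\qed

\section{Plane cubics}\label{cubics}

\subsection{Contribution}
Let $w=(1,1,1)$ and $d=(3,4,4)$, and write $U=U_{w,d}$.

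\begin{prop}\label{main}
$\epsilon(G_{w,d})=-E(\PGL_3)=-L^3(L^2-1)(L^3-1)$.
\end{prop}

An ideal in $G_{w,d}$ determines the cubic $f_1$ up to scale. It
determines the quartics $f_2,f_3$ up to $\GL_2$ and the addition of
multiples of $f_1$. So
\begin{equation}\label{quot}
E(U)=(L-1)\,L^6\,E(\GL_2)\,E(G_{w,d}).
\end{equation}
We divide $U$ according to whether the curve $X=\{f_1=0\}$ is singular.

\subsection{Singular cubics}
The singular part has level at most 10. Indeed, $\GL_3$ has finitely
many orbits on singular cubics. By Section \ref{sieve} and Lemma
\ref{fib}, we need only bound the fiber of $Y_j$ over a fixed singular
$f_1$. The fiber is linear over $X^j$, and all components of $X$ are
rational. For $j\le11$, Lemma \ref{rat} applies directly. For
$j\geq13$, the fiber is empty.

For $j=12$, the points form a reduced complete intersection of type
$(3,4)$. By the Cayley-Bacharach theorem, every quartic through 11 of
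them passes through the last. The image of the fiber in $X^{12}$
therefore injects into $X^{11}$. Its closure has dimension at most 11,
and the components of dimension 11 are rational. Lemma \ref{rat} applies
again.

\subsection{Nonsingular cubics}
Let $B\subset\PP^9$ be the space of nonsingular cubic curves. Let $\VV$
be the variation of Hodge structure with fiber $H^1(X,\Q)$, and let
$\VV_a=\operatorname{Sym}^a\VV$. We work in the Grothendieck ring of
variations on $B$, where $L=\det\VV$.

Restriction of quartics to $X$ is surjective onto the 12-dimensional
space $H^0(X,\mathcal O(4))$, with kernel of dimension 3. Let
$\mathsf P$ be the class of the compactly supported cohomology of
$$\big\{\,(s,s')\in H^0(X,\mathcal O(4))^{\oplus2}\ \big|\
s,s'\text{ have no common zero}\,\big\}$$
as $X$ varies. Since the singular part does not contribute,
\begin{equation}\label{UP}
\epsilon(U)=(L-1)\,L^6\,\epsilon(B,\mathsf P),
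\end{equation}
where the right side is formed from cohomology with coefficients.

Apply the resolution \eqref{cech} to the space of nonzero pairs
$(s,s')$ and their common zeros. Let $\mu_j$ be $(-1)^j$ times the Euler
characteristic of the sign part of $H^*(X^j)$. The sign part is
unchanged by removing the diagonals, since each of their points is fixed
by a transposition. By the K\"unneth formula,
$$\sum_j\mu_jt^j=(1-t)(1-Lt)\sum_a\VV_at^a,$$
so, with $\VV_a=0$ for $a<0$,
\begin{equation}\label{mu}
\mu_j=\VV_j-(1+L)\VV_{j-1}+L\VV_{j-2}\,.
\end{equation}
Any $j\le11$ points impose independent conditions on
$H^0(X,\mathcal O(4))$. Their contribution to $\mathsf P$ is
$(L^{24-2j}-1)\mu_j$.

Twelve points contribute only if they lie in
$$K=\big\{\,(p_i)\in X^{12}\ \big|\
\mathcal O(p_1+\cdots+p_{12})\cong\mathcal O(4)\,\big\},$$
and then the space of sections vanishing at them has dimension 1. The
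variety $K$ is a translate of an abelian subvariety, with
$H^1(K)=\VV\otimes\mathrm{std}$ for the standard 11-dimensional
representation of the symmetric group. Hence, equivariantly,
$$H^*(X^{12})\cong H^*(K)\otimes H^*(X).$$
Let $\nu$ be the Euler characteristic of the sign part of $H^*(K)$. All
our classes come from the representation ring of $\GL_2$, which is a
domain. There, $\VV\cdot\VV_{11}=\VV_{12}+L\VV_{10}$, so
$$\nu\,(1-\VV+L)=\mu_{12}=-\VV_{11}\,(1-\VV+L).$$
We find $\nu=-\VV_{11}$. More than 12 points do not occur. Therefore
$$\mathsf P=\sum_{j=0}^{11}(L^{24-2j}-1)\mu_j-(L^2-1)\VV_{11}\,.$$
By \eqref{mu}, the $\VV_{11}$ terms cancel, and the coefficient of
$\VV_{10}$ is
$$(L^4-1)-(1+L)(L^2-1)=(L^2-1)(L^2-L).$$
We have proven
\begin{equation}\label{P}
\mathsf P=E(\GL_2)\,\VV_{10}+\sum_{a<10}c_a(L)\,\VV_a
\end{equation}
for polynomials $c_a$.

\subsection{Cusp forms}
The Jacobian defines a map from $B$ to the moduli stack
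$\mathcal M_{1,1}$, and $\VV$ is pulled back from $\mathcal M_{1,1}$.
The cover of $B$ obtained by marking a flex is a $\PGL_3$-torsor over
$\mathcal M_{1,1}$. The fibers of $B\to\mathcal M_{1,1}$ are the
quotients of $\PGL_3$ by subgroups $(\Z/3)^2$. Translations act
trivially on the cohomology of a connected group, so
$$E(B,\VV_a)=E(\PGL_3)\,E(\mathcal M_{1,1},\VV_a).$$

The polynomial $E(\mathcal M_{1,1},\VV_a)$ equals $L$ for $a=0$ and
vanishes for odd $a$. For even $a>0$, the Eichler-Shimura isomorphism
states
$$E(\mathcal M_{1,1},\VV_a)=-1-s_{a+2}\,(u^{a+1}+v^{a+1}),$$
where $s_k$ is the dimension of the space of cusp forms of weight $k$
for $\mathrm{SL}_2(\Z)$, see \cite{Ge}. Since $s_k=0$ for $k<12$ and
$s_{12}=1$, equation \eqref{P} yields
$$\epsilon(B,\mathsf P)=-E(\GL_2)\,E(\PGL_3).$$
Proposition \ref{main} follows from \eqref{quot} and \eqref{UP}.\qed

\section{Polynomiality}

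\subsection{The punctual locus}
Take $n=48$ in \eqref{loc}. By Propositions \ref{small} and
\ref{vanish} and the implication \eqref{ten}, only the $\binom r3$
subtori
$$\{\,t_i=t_j=t_k\,\}\subset\T$$
can contribute. For each, the only contribution is from degrees
$(3,4,4)$, with the remaining $r-3$ variables contained in the ideal. By
Proposition \ref{main},
$$\epsilon(C^r_{48})\equiv-\binom r3L^3(L^2-1)(L^3-1)
\equiv-6\binom r3(L-1)^2$$
modulo $(L-1)^3$.

\subsection{Local to global}
A subscheme of $\C^r$ is a local complete intersection exactly when the
piece at each point of its support is. Translation identifies the pieces
with points of the $C^r_n$. In terms of the power structure of
\cite{GLM} on the Grothendieck ring,
\begin{equation}\label{power}
\sum_{n\geq0}[H^r_n]\,t^n=
\Big(\sum_{n\geq0}[C^r_n]\,t^n\Big)^{\LL^r}.
\end{equation}
Let $Z_H$ and $Z_C$ be the corresponding series of Hodge-Deligne
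polynomials. Let $\psi_j$ raise each of $u,v,t$ to the $j^{th}$ power.
By \cite{GLM}, equation \eqref{power} implies
$$\log Z_C=\sum_{j\geq1}\frac{\psi_j\Omega}{j}\,,\qquad
\log Z_H=\sum_{j\geq1}L^{rj}\,\frac{\psi_j\Omega}{j}\,,$$
where the first equality defines the series $\Omega$.

The ring
$$\mathcal R=\Q[L]+(L-1)^2\,\Q[u,v]$$
is stable under all $\psi_j$. By \eqref{ring}, $Z_C$ and hence $\Omega$
have coefficients in $\mathcal R$. So $Z_H\equiv Z_C$ modulo the ideal
$(L-1)\mathcal R$. The $u^{11}$ coefficient of an element of the ideal
is divisible by $(L-1)^3$. We conclude
$$\epsilon(H^r_{48})\equiv\epsilon(C^r_{48})\mod(L-1)^3,$$
which completes the proof of Theorem \ref{two}.\qed

\subsection{Theorem \ref{one}}\label{surf}
The case $r\geq3$ follows from Theorem \ref{two}. For $r=1$, the variety
$C^1_n$ is a point and $H^1_n=\C^n$.

Let $r=2$. Let $X_{n,\mu}$ be the variety of ideals of colength $n$ in
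$R$ with exactly $\mu$ minimal generators. For $n\geq1$, the socle of
the quotient has dimension $\mu-1$ by the Hilbert-Burch theorem. For
$j\geq1$, consider the pairs of ideals
$$\m I\subset J\subset I,\qquad \dim R/J=n,\quad\dim I/J=j.$$
The projections to $J$ and to $I$ are Grassmann bundles over the strata,
so
$$\sum_\mu[X_{n,\mu}]\,[\mathrm{Gr}(j,\mu-1)]=
\sum_\mu[X_{n-j,\mu}]\,[\mathrm{Gr}(j,\mu)].$$
For $j=0$, the left side is the class of the punctual Hilbert scheme,
which has a decomposition into affine cells \cite{ES}. The matrix
$\big([\mathrm{Gr}(j,\mu-1)]\big)$ is unitriangular. By induction on
$n$, every $[X_{n,\mu}]$ lies in $\Z[\LL]$. In particular,
$[C^2_n]=[X_{n,2}]$ does. The power structure preserves $\Z[\LL]$, so
\eqref{power} gives the claim for $H^2_n$.\qed

\subsection{Theorem \ref{three}}
The schemes $H^r_n$ and $C^r_n$ are defined over $\Z$. An ideal
$I\in C^r_n(\F_q)$ is generated by $r$ given series exactly when they
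lie in $I$ and form a basis of $I/\m I$. Hence
$$\pi_{r,n}(q)=\#C^r_n(\F_q)\cdot q^{-rn}\prod_{i=1}^r(1-q^{-i}).$$
A rational function taking integer values at infinitely many integers is
a polynomial. So we need only rule out a polynomial point count for
$Y=C^r_{48}$ and $Y=H^r_{48}$.

We use Katz's theorem \cite{Ka}. Let $Y$ have a model over a finitely
generated subring $D\subset\C$. If the fiber over every homomorphism
$D\to\F_q$ has $P(q)$ points, for a fixed polynomial $P$, then
$E(Y)=P(uv)$.

Take $D=\Z[e^{2\pi i/M},1/M]$, which maps to $\F_q$ only when
$q\equiv1\bmod M$. A polynomial count for these $q$ would force
$\epsilon(Y)=0$, contradicting Theorem \ref{two}.\qed

\end{document}
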